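\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{pquestion}{Placement question}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Inner factors with prescribed positions]{The Shapiro--Shields theorem for inner factors with prescribed positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartz and Richter determined the masses for which an atomic singular inner function divides a Dirichlet space function wherever its atoms are placed. We solve the same problem when the $n$th atom is confined to a given set $A_n$. If the boundaries of these sets lie in one Carleson set, the answer is an explicit condition of Szeg\H{o} type. For arbitrary sets, we obtain a weighted Shapiro--Shields condition, valid for all superharmonic weights. We also determine the sets on which the Shapiro--Shields condition is necessary, and the masses for which the Carleson set condition is necessary. All results hold for zero sets as well.
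\end{abstract}

\maketitle

\section{Introduction}

For $0\le s<1$, let $\cD_s$ be the Hilbert space of analytic functions on the unit disc $\D$ with norm given by
\[
\|f\|^2=\|f\|_{H^2}^2+\int_\D|f'(z)|^2(1-|z|^2)^s\,dA(z),
\]
where $A$ is normalized area measure. Thus $\cD=\cD_0$ is the Dirichlet space. Following Hartz and Richter \cite{HR}, we call an inner function $I$ a \emph{factor} of a space if $Ig$ belongs to that space for some non-zero $g\in H^2$.

Throughout, $\{a_n\}$ is a summable sequence in $(0,1)$. Given points $\lambda_n$ on the unit circle $\T$, not necessarily distinct, we write
\[
\mu=\sum_n a_n\delta_{\lambda_n},\qquad
S_\mu(z)=\exp\Big(-\sum_n a_n\frac{\lambda_n+z}{\lambda_n-z}\Big),\qquad
Z=\{(1-a_n)\lambda_n\},
\]
where $Z$ is counted with multiplicity. This paper is about the following problem.

\begin{pquestion}
Let $A_n\subset\T$ be non-empty sets. When is $S_\mu$ a factor of $\cD_s$ for every choice of $\lambda_n\in A_n$?
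\end{pquestion}

The answer is known at two extremes. To describe the first, put
\[
c_0(a)=\frac1{\log(1+1/a)},\qquad c_s(a)=a^s\quad(0<s<1).
\]
If all $A_n$ equal $\T$, then by \cite[Theorem 1.3]{HR} the answer in $\cD$ is the \emph{Shapiro--Shields condition}
\begin{equation}\label{eq:SS}
\sum_n c_s(a_n)<\infty .
\end{equation}
For $s>0$, the sufficiency of \eqref{eq:SS} is shown in \cite[Section 10]{HR}. The corresponding results for zero sets are due to Shapiro--Shields \cite{SS} and Nagel--Rudin--Shapiro \cite{NRS}; see also \cite{RRS,PP}.

The second extreme involves \emph{Carleson sets}, that is, compact sets $E\subset\T$ for which $\log\dist(\cdot,E)$ is integrable with respect to normalized Lebesgue measure $m$. Equivalently, $m(E)=0$ and $\sum_J m(J)\log\frac1{m(J)}<\infty$, where $J$ runs through the complementary arcs. If all $A_n$ lie in one Carleson set, then Taylor and Williams \cite{TW} showed that no condition on the masses is needed. No other compact set has this property in $\cD$; see \cite{Cau} and \cite[Proposition 1.7]{HR}.

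Our first result contains both extremes.

\begin{theorem}\label{thm:szego}
Let $0\le s<1$, and let $A_n\subset\T$ be non-empty sets whose boundaries in $\T$ all lie in one Carleson set. The following are equivalent:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $S_\mu$ is a factor of $\cD_s$ for every choice of $\lambda_n\in A_n$;
\item $Z$ is a zero set for $\cD_s$ for every choice of $\lambda_n\in A_n$;
\item $\displaystyle\int_\T\log^+\Big(\sum_n c_s(a_n)\mathbf 1_{A_n}\Big)\,dm<\infty$.
\end{enumerate}
If {\rm(iii)} fails, $m(A_n)>0$ for all $n$, and the $\lambda_n$ are independent and uniformly distributed on $A_n$, then almost surely $S_\mu$ is not a factor.
\end{theorem}

We will prove this for all radial superharmonic weights. The implication (i) $\Rightarrow$ (iii) holds for arbitrary measurable sets. For the converse, the Carleson set cannot be replaced by any other compact set; see the end of Section \ref{sec:carleson}. When $A_n=\T$, the last assertion corresponds to Bogdan's theorem on random zero sets \cite{Bog}; see \cite{CHKW} for $s>0$.

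Hartz and Richter also showed that \eqref{eq:SS} remains necessary in $\cD$ if one only allows sequences with $\lambda_n\to1$. We can say exactly how a rate of convergence changes the answer. Write $E_\rho=\{\zeta\in\T:\dist(\zeta,E)\le\rho\}$.

\begin{corollary}\label{cor:rate}
Let $E$ be a non-empty Carleson set and let $\rho_1\ge\rho_2\ge\dots\ge0$. Then $S_\mu$ is a factor of $\cD_s$ whenever $\dist(\lambda_n,E)\le\rho_n$ for all $n$ if and only if
\[
\sum_n m(E_{\rho_n})\,\frac{c_s(a_n)}{c_s(a_1)+\dots+c_s(a_n)}<\infty .
\]
\end{corollary}

For example, if $s=0$, $E=\{1\}$ and $a_n=e^{-n}$, then the condition reads $\sum_{n\ge2}\rho_n/(n\log n)<\infty$. In general, the Abel--Dini theorem shows that if \eqref{eq:SS} fails, then the series diverges for $E=\{1\}$ and some $\rho_n\searrow0$. So the corollary contains all of \cite[Theorem 1.3]{HR}. Sufficient conditions for zero sets in terms of the distance to a point or a Carleson set were found in \cite{MS,KM}, and conditions involving only the rate of convergence to a point are treated in \cite[Section 7]{HR}.

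We next consider an arbitrary non-empty set $E\subset\T$. Call $\{a_n\}$ \emph{admissible on $E$} if $S_\mu$ is a factor of $\cD_s$ for every choice of $\lambda_n\in E$. Either \eqref{eq:SS} or the Carleson condition on $\overline E$ guarantees this. The next two results determine when each of them is also necessary. A compact set $K\subset\T$ is a \emph{boundary uniqueness set} for $\cD_s$ if no non-zero function in $\cD_s$ has radial limit $0$ quasi-everywhere on $K$. Here we use logarithmic capacity if $s=0$ and the Riesz capacity with kernel $|x|^{-s}$ if $s>0$. Sets of positive measure are examples, and Carleson \cite{Car52} constructed examples of measure zero.

\begin{theorem}\label{thm:uniq}
The following are equivalent for a non-empty set $E\subset\T$:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item the sequences admissible on $E$ are exactly those satisfying \eqref{eq:SS};
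\item $\overline E$ is a boundary uniqueness set for $\cD_s$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:carleson}
Let $\{a_n\}$ be non-increasing and put $\tau_n=\frac1n\sum_{k\ge n}a_k$. The following are equivalent:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item the non-empty compact sets on which $\{a_n\}$ is admissible are exactly the Carleson sets;
\item there is $\eps>0$ such that $\sum_{n\le N}c_s(\tau_n)\ge N^\eps$ for all large $N$.
\end{enumerate}
\end{theorem}

Thus, in $\cD$, the sequence $\exp(-n^\beta)$ is admissible on every set if $\beta>1$, and only on subsets of Carleson sets if $0<\beta<1$. For $\beta=1$, neither statement holds.

All of these results come from an answer to the placement question with no hypothesis on the sets. It holds in Aleman's spaces $D(\nu)$, where $\nu$ is a finite positive measure on $\overline\D$; these include the spaces $\cD_s$ (see Section \ref{sec:prelim}). For $0<a<1$ and $\lambda\in\T$, define $V_\nu$ and $\kappa_\nu$ by
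\begin{equation}\label{eq:kappa}
V_\nu(z)=\int_{\overline\D}\frac{d\nu(\zeta)}{|1-\bar\zeta z|^2},\qquad
\frac1{\kappa_\nu(a,\lambda)}=1+\int_0^{1-a}\frac{dt}{(1-t)^2(1+V_\nu(t\lambda))}.
\end{equation}
If $D(\nu)$ is $\cD_s$, then $\kappa_\nu(a,\lambda)\asymp c_s(a)$.

\begin{theorem}\label{thm:general}
Let $\nu$ be a finite positive measure on $\overline\D$ and let $A_n\subset\T$ be arbitrary non-empty sets. The following are equivalent:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $S_\mu$ is a factor of $D(\nu)$ for every choice of $\lambda_n\in A_n$;
\item $Z$ is a zero set for $D(\nu)$ for every choice of $\lambda_n\in A_n$;
\item there is a non-zero $F\in D(\nu)$ with $\displaystyle\sum_n\sup_{\lambda\in A_n}\kappa_{|F|^2\nu}(a_n,\lambda)<\infty$.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Borichev, El-Fallah and Kellay \cite{BEK}. They characterize individual zero sets by a Shapiro--Shields series whose $n$th term depends on the preceding zeros, and we use their formula in Lemma \ref{lem:product}. The new point in Theorem \ref{thm:general} is that a single function $F$ controls all choices at once, term by term. Condition (iii) is not geometric, and we do not claim a geometric description of individual zero sets, which is the case where each $A_n$ is a point.

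Section \ref{sec:prelim} contains background and the passage between atoms and zeros. In Section \ref{sec:general}, we prove Theorem \ref{thm:general} and a random version of it. Theorem \ref{thm:szego} and Corollary \ref{cor:rate} are proved in Sections \ref{sec:szego} and \ref{sec:rate}, and Theorems \ref{thm:uniq} and \ref{thm:carleson} in Sections \ref{sec:uniq} and \ref{sec:carleson}.

\section{Weighted Dirichlet spaces: Preliminaries}\label{sec:prelim}

Let $\nu$ be a finite positive Borel measure on $\overline\D$. The space $D(\nu)$ consists of all $f\in H^2$ with
\[
\|f\|_\nu^2=\|f\|_{H^2}^2+\int_{\overline\D}D_\zeta(f)\,d\nu(\zeta)<\infty,
\qquad
D_\zeta(f)=\Big\|\frac{f-f(\zeta)}{z-\zeta}\Big\|_{H^2}^2 .
\]
For $\zeta\in\T$, $f(\zeta)$ is the radial limit, and $D_\zeta(f)=\infty$ if there is none. We recall some facts from \cite{Al,Ri,RS}; see also \cite{EKMR,BEEH}.

The space $D(\nu)$ contains the polynomials, multiplication by $z$ is bounded on it, and it maps boundedly into $L^2(\nu)$. Its reproducing kernel $K_\nu$ satisfies $K_\nu(\cdot,0)=1$. Moreover, $\int D_\zeta(f)\,d\nu=\int_\D|f'|^2U_\nu\,dA$, where
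\[
U_\nu(w)=\int_\D\log\Big|\frac{1-\bar\zeta w}{w-\zeta}\Big|^2\frac{d\nu(\zeta)}{1-|\zeta|^2}+\int_\T\frac{1-|w|^2}{|\zeta-w|^2}\,d\nu(\zeta)\ \ge\ (1-|w|^2)V_\nu(w).
\]
Every positive superharmonic function on $\D$ is of the form $U_\nu$. In particular, $\cD_s=D(\nu)$ for a rotation invariant measure $\nu$, and $\cD=D(m)$.

\subsection{Carleson's formula and extremal functions}
If $I$ is inner and $f\in H^2$, then, with the convention $0\cdot\infty=0$,
\begin{equation}\label{eq:carleson}
\|If\|_\nu^2=\|f\|_\nu^2+\int_{\overline\D}|f(\zeta)|^2D_\zeta(I)\,d\nu(\zeta).
\end{equation}
For $\zeta\in\D$, we have $D_\zeta(I)=(1-|I(\zeta)|^2)/(1-|\zeta|^2)$. For $\zeta\in\T$, $D_\zeta(I)$ equals $\sum_n(1-|z_n|^2)/|\zeta-z_n|^2$ if $I$ is the Blaschke product with zeros $z_n$, and $2\int|\zeta-\lambda|^{-2}d\mu(\lambda)$ if $I=S_\mu$.

By \eqref{eq:carleson}, inner factors may be divided out. Hence $Z$ is a zero set if and only if some non-zero function in the space vanishes on $Z$, if and only if the Blaschke product with zeros $Z$ is a factor.

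Let $\cM\subset D(\nu)$ be a closed subspace, invariant under multiplication by $z$, that contains a function not vanishing at $0$. Its \emph{extremal function} is $\varphi=P_\cM1/\|P_\cM1\|_\nu$; it maximizes $\Re f(0)$ on the unit ball of $\cM$. By theorems of Richter \cite[Theorem 7.1]{Ri} and Aleman \cite[Chapter IV, Lemma 4.8 and Theorem 4.9]{Al}, see also \cite{Shi},
\begin{equation}\label{eq:extremal}
|\varphi|\le1,\qquad \cM=\varphi D(|\varphi|^2\nu),\qquad \|\varphi g\|_\nu=\|g\|_{|\varphi|^2\nu}\quad(g\in D(|\varphi|^2\nu)).
\end{equation}

\subsection{The reproducing kernel}
We will often use the inequality
\begin{equation}\label{eq:elem}
|1-w|\le2|1-rw|\qquad(|w|\le1,\ 0\le r\le1).
\end{equation}
Clearly $a\le\kappa_\nu(a,\lambda)\le1$, and $\kappa_\nu(a,\lambda)$ is non-decreasing in $a$ and in $\nu$. The substitution $x=1/(1-t)$ gives
\begin{equation}\label{eq:x}
\frac1{\kappa_\nu(a,\lambda)}=\int_0^{1/a}\frac{dx}{1+v(x)},\qquad
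v(x)=\begin{cases}0,&x<1,\\ V_\nu\big((1-\frac1x)\lambda\big),&x\ge1.\end{cases}
\end{equation}
By \eqref{eq:elem}, $v(x)\le4v(y)$ for $x\le y$. Comparing the averages of $1/(1+v)$ over $[0,1/a]$ and $[0,1/b]$, we obtain
\begin{equation}\label{eq:concave}
\kappa_\nu(b,\lambda)/b\le4\kappa_\nu(a,\lambda)/a\qquad(0<a\le b<1).
\end{equation}

The next estimate was proved in \cite{EEK} for measures on $\T$ and in \cite{BEEH} for measures on $\D$. We give a short proof that covers all $\nu$.

\begin{lemma}\label{lem:kernel}
If $z=(1-a)\lambda$, then $K_\nu(z,z)\asymp1/\kappa_\nu(a,\lambda)$, with absolute constants.
\end{lemma}

\begin{proof}
We may take $\lambda=1$. Put $r=1-a$, $V=V_\nu$ and $R=1/\kappa_\nu(a,1)-1$. Let $\Delta_t$ be the disc with center $t$ and radius $(1-t)/2$. For $w\in\Delta_t$ we have $1-|w|\asymp1-t$ and $V(w)\asymp V(t)$, and for fixed $w$ the set of such $t$ has length $\lesssim1-|w|$. The sub-mean value property of $|f'|^2$ on $\Delta_t$ and Fubini's theorem therefore give
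\[
\int_0^1|f'(t)|^2(1-t)^2(1+V(t))\,dt\lesssim\int_\D|f'|^2(1-|w|^2)(1+V)\,dA\le\|f\|_\nu^2 .
\]
By Cauchy--Schwarz, $|f(r)-f(0)|^2\lesssim R\|f\|_\nu^2$. Hence $K_\nu(r,r)\lesssim1+R$.

Conversely, let $k_t(z)=(1-tz)^{-1}$. Since $(k_t-k_t(\zeta))/(z-\zeta)=tk_t(\zeta)k_t$, we have
\[
|\langle k_t,k_u\rangle_\nu|\le\frac{1+\sqrt{V(t)V(u)}}{1-tu}\le\frac{2\sqrt{(1+V(t))(1+V(u))}}{(1-t)+(1-u)}.
\]
Put $f=\int_0^r k_t\,\frac{dt}{(1-t)(1+V(t))}$. Hilbert's inequality gives $\|f\|_\nu^2\le2\pi R$, while $f(r)\ge R/2$. Thus $K_\nu(r,r)\ge\max(1,R/(8\pi))$.
\end{proof}

In particular, $\kappa_\nu(a,\lambda)\asymp c_s(a)$ for the measure of $\cD_s$. If $F$ is an extremal function, then \eqref{eq:extremal} implies $|F(z)|^2K_{|F|^2\nu}(z,z)\le K_\nu(z,z)$, and so
\begin{equation}\label{eq:lower}
\kappa_\nu(a,\lambda)\,|F((1-a)\lambda)|^2\lesssim\kappa_{|F|^2\nu}(a,\lambda).
\end{equation}

\subsection{Atoms and zeros}
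For $\cD$, the following result is in \cite[Section 3 and Appendix B]{HR}. The product $Q$ below is taken from that appendix.

\begin{lemma}\label{lem:atoms}
$S_\mu$ is a factor of $D(\nu)$ if and only if $Z$ is a zero set for $D(\nu)$.
\end{lemma}

\begin{proof}
Let $r_n=1-a_n$, $b_n(z)=(r_n-\bar\lambda_nz)/(1-r_n\bar\lambda_nz)$ and $B=\prod b_n$. For $\zeta\in\overline\D$, put
\[
X=\sum_n\frac{2a_n}{|\lambda_n-\zeta|^2},\qquad Y=\sum_n\frac{1-r_n^2}{|1-r_n\bar\lambda_n\zeta|^2},\qquad T=\frac1{1-|\zeta|^2}\in[1,\infty].
\]
For $\zeta\in\D$, we have $|S_\mu(\zeta)|^2=e^{-X/T}$ and $1-Y/T\le|B(\zeta)|^2\le e^{-Y/T}$. Hence, on all of $\overline\D$,
\[
D_\zeta(S_\mu)\asymp\min(T,X),\qquad D_\zeta(B)\asymp\min(T,Y).
\]
By \eqref{eq:elem}, $Y\le4X$. So \eqref{eq:carleson} shows that $B$ is a factor if $S_\mu$ is.

Conversely, suppose that $Bh\in D(\nu)$ with $h\ne0$. Let
\[
q_n=\frac{1+b_n}2=\frac{1+r_n}2\,\frac{1-\bar\lambda_nz}{1-r_n\bar\lambda_nz}.
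\]
Since $|q_n|\le1$ and $\sum(1-q_n(0))<\infty$, the product $Q=\prod q_n$ converges to a non-zero function. By \eqref{eq:carleson}, $\|q_nf\|_\nu\le\|b_nf\|_\nu$ for all $f\in D(\nu)$. Thus $\|q_1\cdots q_Nh\|_\nu\le\|Bh\|_\nu$ for all $N$, and $Qh\in D(\nu)$. Termwise comparison gives $X\inf_n|q_n(\zeta)|^2\le Y$. Consequently
\[
|(Qh)(\zeta)|^2D_\zeta(S_\mu)\lesssim|h(\zeta)|^2D_\zeta(B)\qquad\nu\text{-a.e.},
\]
and $S_\mu Qh\in D(\nu)$ by \eqref{eq:carleson}.
\end{proof}

\section{One weight for all positions}\label{sec:general}

Let $z_n=(1-a_n)\lambda_n$ and let $\cM_n$ be the subspace of functions in $D(\nu)$ that vanish on $z_1,\dots,z_n$, with multiplicity. Let $\varphi_n$ be its extremal function and put $\nu_n=|\varphi_n|^2\nu$. Thus $\varphi_0=1$ and $\nu_0=\nu$. The criterion in the next lemma is that of \cite[Theorem 3.1]{BEK}. What matters for us is its combination with the last assertion.

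\begin{lemma}\label{lem:product}
We have $\nu_n\le\nu_{n-1}$ for all $n$, and $Z$ is a zero set for $D(\nu)$ if and only if
\[
\sum_n\kappa_{\nu_{n-1}}(a_n,\lambda_n)<\infty .
\]
In this case, the extremal function $F$ of $\bigcap_n\cM_n$ satisfies $|F|^2\nu\le\nu_n$ for all $n$.
\end{lemma}

\begin{proof}
Let $\cN\subset\cM$ be invariant subspaces with extremal functions $\psi$ and $\varphi$. By \eqref{eq:extremal}, $\cN/\varphi$ is a closed invariant subspace of $D(|\varphi|^2\nu)$ with extremal function $\psi/\varphi$. Applying \eqref{eq:extremal} in that space gives $|\psi|\le|\varphi|$. This proves both inequalities between measures.

Since $\cM_{n-1}=\varphi_{n-1}D(\nu_{n-1})$ contains $\prod_{k<n}(z-z_k)$, the function $\varphi_{n-1}$ has no extra zeros. Hence $\cM_n/\varphi_{n-1}=\{g\in D(\nu_{n-1}):g(z_n)=0\}$. Projecting $1$ onto this subspace, we find inductively that
\[
\varphi_n(0)^2=\prod_{k=1}^n\Big(1-\frac1{K_{\nu_{k-1}}(z_k,z_k)}\Big),
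\]
where every factor is positive. By Lemma \ref{lem:kernel}, the series in the statement converges if and only if $\lim\varphi_n(0)>0$. If this limit is positive, then a weak cluster point of $\{\varphi_n\}$ is a non-zero element of $\bigcap\cM_n$. Conversely, if $\bigcap\cM_n\ne\{0\}$, then after division by a power of $z$ it contains a unit vector $f$ with $f(0)>0$, and $\varphi_n(0)\ge f(0)$ for all $n$.
\end{proof}

\begin{lemma}\label{lem:weighted}
If $F\in D(\nu)$ is non-zero and $\sum_n\kappa_{|F|^2\nu}(a_n,\lambda_n)<\infty$, then $Z$ is a zero set for $D(\nu)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:product} to the finite measure $|F|^2\nu$. The measures it produces are at most $|F|^2\nu$, so its series converges. Hence there is an extremal function $g\in D(|F|^2\nu)$ vanishing on $Z$. Since $|g|\le1$,
\[
D_\zeta(Fg)\le2D_\zeta(F)+2|F(\zeta)|^2D_\zeta(g),
\]
and so $Fg\in D(\nu)$.
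\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Lemma \ref{lem:atoms} gives (i) $\Leftrightarrow$ (ii), and Lemma \ref{lem:weighted} gives (iii) $\Rightarrow$ (ii).

(ii) $\Rightarrow$ (iii) We choose the points greedily. Once $\lambda_1,\dots,\lambda_{n-1}$, and hence $\nu_{n-1}$, are known, pick $\lambda_n\in A_n$ with
\[
\kappa_{\nu_{n-1}}(a_n,\lambda_n)\ge\tfrac12\sup_{\lambda\in A_n}\kappa_{\nu_{n-1}}(a_n,\lambda).
\]
The resulting sequence $Z$ is a zero set. Let $F$ be the extremal function from Lemma \ref{lem:product}. Since $|F|^2\nu\le\nu_{n-1}$,
\[
\sum_n\sup_{\lambda\in A_n}\kappa_{|F|^2\nu}(a_n,\lambda)\le2\sum_n\kappa_{\nu_{n-1}}(a_n,\lambda_n)<\infty.\qedhere
\]
\end{proof}

The proof shows two more things. If the greedy choice gives a factor, then every choice does. Also, $F$ may be taken to be an extremal function, so that \eqref{eq:lower} applies. There is a similar result for random choices.

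\begin{theorem}\label{thm:random}
Let the $\lambda_n$ be independent, with arbitrary distributions $p_n$ on $\T$. If there is a non-zero $F\in D(\nu)$ with
\[
\sum_n\int_\T\kappa_{|F|^2\nu}(a_n,\lambda)\,dp_n(\lambda)<\infty,
\]
then almost surely $S_\mu$ is a factor of $D(\nu)$. Conversely, if $S_\mu$ is a factor with positive probability, then there is such an $F$, and it can be taken to be an extremal function.
\end{theorem}

\begin{proof}
The first assertion follows from Fubini's theorem and Lemmas \ref{lem:weighted} and \ref{lem:atoms}.

For the second, note that $\cM_n$ is the range of multiplication by $\prod_{k\le n}(z-z_k)$. This operator is bounded below and depends continuously on the points, so $\varphi_n$ depends continuously on them. Hence $X_n=\kappa_{\nu_{n-1}}(a_n,\lambda_n)\in(0,1]$ is a random variable. Its conditional expectation given $\lambda_1,\dots,\lambda_{n-1}$ is $Y_n=\int\kappa_{\nu_{n-1}}(a_n,\lambda)\,dp_n(\lambda)$.

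The martingale $\sum_{n\le N}(X_n-Y_n)$ has bounded increments, so it converges almost surely on the event that it is bounded above. By Lemmas \ref{lem:atoms} and \ref{lem:product}, $\sum X_n<\infty$ with positive probability. Thus there is an outcome for which both $\sum X_n$ and $\sum Y_n$ are finite. The function $F$ that Lemma \ref{lem:product} associates with this outcome has the required property.
\end{proof}

\section{Singular inner factors: prescribed positions}\label{sec:szego}

In this section $\nu$ is rotation invariant, and we write $\kappa_\nu(a)=\kappa_\nu(a,\lambda)$. We prove Theorem \ref{thm:szego} for $D(\nu)$, with $\kappa_\nu$ in place of $c_s$. Note that
\[
V_\nu(t\lambda)=V_\nu(t)=\int\frac{d\nu(\zeta)}{1-t^2|\zeta|^2}\qquad(0\le t<1).
\]
So $V_\nu(t)$ is non-decreasing and $(1-t)V_\nu(t)$ is non-increasing. Write $f_r(z)=f(rz)$ and $\|\nu\|=\nu(\overline\D)$.

\begin{lemma}\label{lem:radial}
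Let $0<a<1$, $0<\eps\le1$ and $f\in D(\nu)$. Then
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $\kappa_\nu(a)\|f-f_{1-a}\|_{H^2}^2\le a\|f\|_\nu^2$;
\item $\kappa_{\eps\nu}(a)\le2a+2(1+\|\nu\|)\sqrt\eps\,\kappa_\nu(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r=1-a$. By \eqref{eq:x} and monotonicity, $\kappa_\nu(a)\le a(1+V_\nu(r))$. The monomials are orthogonal, with $\|z^k\|_\nu^2=1+\int\sum_{j<k}|\zeta|^{2j}d\nu$. Since
\[
\frac{(1-r^k)^2}{1-r^2|\zeta|^2}\le\frac{1-(r|\zeta|)^{2k}}{1-r^2|\zeta|^2}\le\sum_{j<k}|\zeta|^{2j},
\]
we have $(1-r^k)^2(1+V_\nu(r))\le\|z^k\|_\nu^2$, and (a) follows.

(b) Let $v$ be as in \eqref{eq:x} and put $X=1/a$. On $[1,\infty)$, $v$ is continuous and non-decreasing, $v(x)/x$ is non-increasing, and $v(1)=\|\nu\|$. If $\eps v(X)\le1$, then $\kappa_{\eps\nu}(a)\le2a$. If $\eps\|\nu\|\ge1$, then (b) follows from $\kappa_{\eps\nu}\le\kappa_\nu$. Otherwise $\eps v(Y)=1$ for some $Y\in(1,X)$, and
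\[
\frac1{\kappa_{\eps\nu}(a)}\ge\frac Y2+\frac1{2\eps}\int_Y^X\frac{dx}{v(x)}.
\]
On $[1,Y]$ we have $v(x)\ge x/(\eps Y)$. In particular $1\le\|\nu\|\eps Y$. Using $1+v\ge2\sqrt v$ on this interval, we obtain
\[
\frac1{\kappa_\nu(a)}\le\|\nu\|\eps Y+\sqrt\eps\,Y+\int_Y^X\frac{dx}{v(x)}\le\frac{2(1+\|\nu\|)\sqrt\eps}{\kappa_{\eps\nu}(a)}.\qedhere
\]
\end{proof}

Let $E$ be a non-empty Carleson set. Cut each complementary arc $J$ at the points whose distance from one of its endpoints, measured with $m$, is $2^{-k}m(J)$ for some $k\ge1$. The resulting open arcs $W$ are the \emph{Whitney arcs} of $E$. They satisfy $\dist(\zeta,E)\asymp m(W)$ for $\zeta\in\overline W$, and hence $\sum_Wm(W)\log\frac1{m(W)}<\infty$. The next lemma is a variant of the classical construction of smooth functions vanishing on a Carleson set; compare \cite{Car52,TW}.

\begin{lemma}\label{lem:outer}
For each complementary arc $J$ of $E$, let $\eps_J\in(0,1]$, and suppose that $\sum_Jm(J)\log(1/\eps_J)<\infty$. Then there is a non-zero analytic function $F$ with $F'\in H^\infty$ and $F|_E=0$ such that
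\[
|F(z)|^2\le\eps_J\quad\text{whenever }\lambda\in J,\ z\in\overline\D\text{ and }|z-\lambda|\le\dist(\lambda,E).
\]
\end{lemma}

\begin{proof}
For a Whitney arc $W\subset J$, let $\xi_W$ be its midpoint, $\ell_W=m(W)$ and $u_W=\log\frac1{\eps_J\ell_W}$. Then $\sum u_W\ell_W<\infty$. Define
\[
g(z)=\sum_W\frac{u_W\ell_W\xi_W}{(1+\ell_W)\xi_W-z}.
\]
For $z\in\overline\D$, we have $|(1+\ell_W)\xi_W-z|\asymp\ell_W+|z-\xi_W|\gtrsim\dist(z,E)$. So $g$ and $g'$ are continuous on $\overline\D\setminus E$, and $|g'(z)|\lesssim\dist(z,E)^{-2}$. The real part of the summand indexed by $W$ is at least $u_W\ell_W^2/|(1+\ell_W)\xi_W-z|^2$. Hence $\Re g\ge0$, and there is an absolute constant $c>0$ such that $\Re g(z)\ge cu_W$ whenever $\lambda\in\overline W$, $z\in\overline\D\setminus E$ and $|z-\lambda|\le\dist(\lambda,E)$.

Let $F=e^{-2g/c}$. At these points $z$, we have $|F(z)|\le\eps_J^2\ell_W^2$. In particular, $|F|\lesssim\dist(\cdot,E)^2$ on $\T\setminus E$, so $F'$ is bounded there. By \eqref{eq:elem}, $\sup_{r<1}|F'(r\zeta)|\lesssim\dist(\zeta,E)^{-2}$. The logarithm of this majorant is integrable, so $F'$ belongs to the Smirnov class, and therefore to $H^\infty$. Thus $F$ is continuous on $\overline\D$, and it vanishes on $E$.
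\end{proof}

We can now localize the Shapiro--Shields condition. Atoms on $E$ are free, and the atoms in each complementary arc enter only through a logarithm.

\begin{proposition}\label{prop:local}
Let $E$ be a non-empty Carleson set. For each complementary arc $J$, put $\Sigma_J=\sum_{\lambda_n\in J}\kappa_\nu(a_n)$. If
\[
\sum_Jm(J)\log(1+\Sigma_J)<\infty,
\]
then $S_\mu$ is a factor of $D(\nu)$.
\end{proposition}

\begin{proof}
Let $F$ be given by Lemma \ref{lem:outer} with $\sqrt{\eps_J}=m(J)/(1+\Sigma_J)$. Since $F$ is Lipschitz, $F\in D(\nu)$. Let $\lambda\in\T$ and $0\le t<1$. If $\zeta\in\overline\D$ and $|\zeta-\lambda|\ge\dist(\lambda,E)$, then by \eqref{eq:elem},
\[
|F(\zeta)|\lesssim\dist(\zeta,E)\le2|\zeta-\lambda|\le4|1-t\lambda\bar\zeta|.
\]
If $\lambda\in J$, then $|F(\zeta)|^2\le\eps_J$ for all other $\zeta$. Hence there is a constant $C$ such that
\[
V_{|F|^2\nu}(t\lambda)\le C\quad(\lambda\in E),\qquad
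V_{|F|^2\nu}(t\lambda)\le C+\eps_JV_\nu(t)\quad(\lambda\in J).
\]
It follows that $\kappa_{|F|^2\nu}(a,\lambda)\lesssim a$ for $\lambda\in E$, and $\kappa_{|F|^2\nu}(a,\lambda)\lesssim\kappa_{\eps_J\nu}(a)$ for $\lambda\in J$. By Lemma \ref{lem:radial}(b),
\[
\sum_n\kappa_{|F|^2\nu}(a_n,\lambda_n)\lesssim\sum_na_n+\sum_J\sqrt{\eps_J}\,\Sigma_J\le\sum_na_n+1.
\]
Now apply Lemmas \ref{lem:weighted} and \ref{lem:atoms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:szego}]
Put $\Phi=\sum_n\kappa_\nu(a_n)\mathbf 1_{A_n}$. The equivalence of (i) and (ii) is Lemma \ref{lem:atoms}.

(iii) $\Rightarrow$ (i) Let $E$ be a non-empty Carleson set containing all the boundaries. Each complementary arc $J$ is either contained in $A_n$ or disjoint from it. So $\Phi$ is constant on $J$, and for every choice of $\lambda_n\in A_n$ this constant is at least $\Sigma_J$. Thus Proposition \ref{prop:local} applies.

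(i) $\Rightarrow$ (iii) Here the $A_n$ may be any non-empty measurable sets. Theorem \ref{thm:general} and \eqref{eq:lower} give a non-zero $F\in D(\nu)$ with
\begin{equation}\label{eq:avg}
\sum_n\kappa_\nu(a_n)\int_{A_n}|F_{1-a_n}|^2\,dm<\infty .
\end{equation}
By Lemma \ref{lem:radial}(a) and the summability of $\{a_n\}$, we may replace $F_{1-a_n}$ by $F$. That is, $\int|F|^2\Phi\,dm<\infty$. Since $\log|F|$ is integrable and $\log^+\Phi\le|F|^2\Phi+2\log^+(1/|F|)$, we obtain (iii).

Finally, suppose that the random choice gives a factor with positive probability. Then Theorem \ref{thm:random} and \eqref{eq:lower} again give \eqref{eq:avg}, and hence (iii).
\end{proof}

\section{Rates of approach}\label{sec:rate}

From now on, $\nu$ is the measure of $\cD_s$, so that $\kappa_\nu\asymp c_s$ on $(0,1)$.

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Let $C_n=1+\sum_{k\le n}c_s(a_k)$ and $\Phi=\sum_nc_s(a_n)\mathbf 1_{E_{\rho_n}}$. Since the sets $E_{\rho_n}$ decrease,
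\[
\int_\T\log(1+\Phi)\,dm=\sum_nm(E_{\rho_n})\log\frac{C_n}{C_{n-1}}.
\]
The numbers $c_s(a_n)$ are bounded, so this is finite if and only if the series in the corollary converges. Necessity therefore follows from (i) $\Rightarrow$ (iii) in Theorem \ref{thm:szego}, which was proved for all measurable sets.

For sufficiency, let $\dist(\lambda_n,E)\le\rho_n$. The Whitney arcs of $E$ are the complementary arcs of a larger Carleson set. For such an arc $W$, let $W'$ be the adjacent Whitney arc of half its length, which is closer to $E$. If $\lambda_n\in W$, then $W'\subset E_{\rho_n}$. So $\sum_{\lambda_n\in W}c_s(a_n)\le\Phi$ on $W'$. The map $W\mapsto W'$ is injective, whence
\[
\sum_Wm(W)\log\Big(1+\sum_{\lambda_n\in W}c_s(a_n)\Big)\le2\int_\T\log(1+\Phi)\,dm<\infty .
\]
By Proposition \ref{prop:local}, $S_\mu$ is a factor.
\end{proof}

\section{Singular inner factors: uniqueness sets}\label{sec:uniq}

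Let $\mathcal W$ be the Sobolev space of functions $h$ on $\T$ with
\[
\|h\|_{\mathcal W}^2=\sum_{k\in\mathbb Z}(1+|k|)^{1-s}|\hat h(k)|^2<\infty .
\]
Its analytic part is $\cD_s$, and $\|\,|h|\,\|_{\mathcal W}\lesssim\|h\|_{\mathcal W}$ by the double integral formula for the norm. We use two classical facts.
\begin{itemize}
\item A function in $\cD_s$ has radial limits quasi-everywhere, and they form its quasi-continuous representative in $\mathcal W$; see \cite{Car67} and \cite[Chapter 3]{EKMR}.
\item If a quasi-continuous $h\in\mathcal W$ vanishes quasi-everywhere on a compact set $K$, then it is a limit in $\mathcal W$ of continuous functions that vanish near $K$; see \cite[Sections 2.3 and 4.4]{FOT}.
\end{itemize}

\begin{lemma}\label{lem:uniform}
If a compact set $K$ is not a boundary uniqueness set for $\cD_s$, then there is a bounded non-zero $F\in\cD_s$ with $F(z)\to0$ as $\dist(z,K)\to0$.
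\end{lemma}

\begin{proof}
Let $f\in\cD_s$ be non-zero and vanish quasi-everywhere on $K$. Choose continuous functions $h_k$, vanishing near $K$, with $\|f-h_k\|_{\mathcal W}\le4^{-k}$. Then $u=\sum_k2^k|f-h_k|$ belongs to $\mathcal W$, so its Poisson integral is the real part of some $U\in\cD_s$. Put $F=fe^{-U}\in H^2$. Almost everywhere on $\T$,
\[
|F|\le|h_k|+|f-h_k|\,e^{-2^k|f-h_k|}\le|h_k|+2^{-k}.
\]
Thus $F$ is bounded, and its Poisson representation shows that $F(z)\to0$ as $z\to K$. Finally, $|F'|\le|f'|+\|F\|_\infty|U'|$, so $F\in\cD_s$.
\end{proof}

For $F\in\cD_s$, we write
\begin{equation}\label{eq:kF}
k_F(a)=\sup_{\lambda\in E}\kappa_{|F|^2\nu}(a,\lambda).
\end{equation}
By Theorem \ref{thm:general}, $\{a_n\}$ is admissible on $E$ if and only if $\sum k_F(a_n)<\infty$ for some $F\ne0$. Taking $F=1$ shows that \eqref{eq:SS} is always sufficient.

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
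(ii) $\Rightarrow$ (i) Suppose that $\{a_n\}$ is admissible on $E$ but $\sum c_s(a_n)=\infty$. By Theorem \ref{thm:general} and \eqref{eq:lower}, some non-zero $F\in\cD_s$ satisfies
\[
\sum_nc_s(a_n)\sup_{\lambda\in\overline E}|F((1-a_n)\lambda)|^2<\infty .
\]
The suprema must tend to $0$ along a subsequence. So the radial limit of $F$ is zero at every point of $\overline E$ where it exists, contradicting (ii).

(i) $\Rightarrow$ (ii) Suppose that (ii) fails, and let $F$ be given by Lemma \ref{lem:uniform} for $K=\overline E$. Let $\eps>0$. Splitting $\overline\D$ into a neighborhood of $\overline E$ on which $|F|^2\le\eps$ and its complement, we find $C_\eps$ such that
\[
V_{|F|^2\nu}(t\lambda)\le C_\eps+\eps V_\nu(t)\qquad(\lambda\in E,\ 0\le t<1).
\]
Now $V_\nu(t)\to\infty$ as $t\to1$, because $1+V_\nu(1-a)\ge\kappa_\nu(a)/a\asymp c_s(a)/a$. Also $\kappa_\nu(a)\to0$ as $a\to0$. Hence \eqref{eq:kappa} shows that $k_F(a)/\kappa_\nu(a)\to0$ as $a\to0$.

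Choose $\alpha_j\in(0,1)$ with $k_F(\alpha_j)\le2^{-j}\kappa_\nu(\alpha_j)$, and form $\{a_n\}$ by repeating each $\alpha_j$ exactly $\lceil1/\kappa_\nu(\alpha_j)\rceil$ times. Then $\sum a_n\le\sum k_F(a_n)<\infty$, while $\sum\kappa_\nu(a_n)=\infty$. This sequence is admissible on $E$ and violates \eqref{eq:SS}.
\end{proof}

\section{Singular inner factors: Carleson sets}\label{sec:carleson}

To prove Theorem \ref{thm:carleson}, we need to pass from smallness above $E$ to smallness on a neighborhood of $E$ in the circle.

\begin{lemma}\label{lem:poincare}
Let $E\subset\T$ be compact and non-empty, let $0<b\le\delta<\frac12$, and let $F\in\cD_s$. Then
\[
\int_{E_\delta}|F|^2\,dm\lesssim\sup_{\lambda\in E}|F((1-b)\lambda)|^2+\frac\delta{c_s(b)}\|F\|^2,
\]
where the constant depends only on $s$.
\end{lemma}

\begin{proof}
Let $\{\xi_j\}$ be a maximal $\delta$-separated subset of $E$. The arcs $I_j=\{\zeta\in\T:|\zeta-\xi_j|\le2\delta\}$ cover $E_\delta$. Both these arcs and the sets $Q_j=\{z\in\D:|z-\xi_j|<4\delta\}$ have bounded overlap. Let $e_j=\int_{Q_j}|F'|^2(1-|z|^2)^s\,dA$. The sub-mean value property, used as in Lemma \ref{lem:kernel}, gives
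\[
|F((1-\delta)\xi_j)-F((1-b)\xi_j)|^2\lesssim e_j\int_b^\delta\frac{dx}{x^{1+s}}\lesssim\frac{e_j}{c_s(b)}.
\]
It also gives $|F'((1-\delta)\zeta)|^2\lesssim\delta^{-2-s}e_j$ for $\zeta\in I_j$, and hence
\[
|F((1-\delta)\zeta)-F((1-\delta)\xi_j)|^2\lesssim\delta^{-s}e_j\lesssim e_j/c_s(b)\qquad(\zeta\in I_j).
\]
Integrating over $I_j$ and summing in $j$ proves the estimate with $F_{1-\delta}$ in place of $F$ on the left. By Lemma \ref{lem:radial}(a), $\|F-F_{1-\delta}\|_{H^2}^2\lesssim\delta\|F\|^2/c_s(b)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:carleson}]
By Proposition \ref{prop:local}, every summable sequence is admissible on every Carleson set. Write $L(N)=\sum_{n\le N}c_s(\tau_n)$.

(ii) $\Rightarrow$ (i) Let $\{a_n\}$ be admissible on a compact set $E$. By Theorem \ref{thm:general}, there is an extremal function $F$ with $M=\sum k_F(a_n)<\infty$, in the notation \eqref{eq:kF}. We claim that
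\begin{equation}\label{eq:tail}
k_F(\tau_n)\le4M/n\qquad\text{whenever }\tau_n<1.
\end{equation}
If $\tau_n\le a_n$, then $nk_F(\tau_n)\le\sum_{j\le n}k_F(a_j)\le M$. If $\tau_n>a_n$, then \eqref{eq:concave} gives
\[
M\ge\sum_{j\ge n}k_F(a_j)\ge\frac{k_F(\tau_n)}{4\tau_n}\sum_{j\ge n}a_j=\frac n4k_F(\tau_n).
\]
This proves \eqref{eq:tail}.

Since $L(N)\le(1+\log N)\max_{n\le N}nc_s(\tau_n)$, condition (ii) provides $\eps\in(0,1)$ such that for every large $N$ there is $n\le N$ with $nc_s(\tau_n)\ge N^\eps$. Put $b=\tau_n$. Then $1/c_s(b)\le N$. Since $\{\tau_n\}$ is bounded, $n\gtrsim N^\eps$, and so $b\lesssim N^{-\eps}$. By \eqref{eq:lower} and \eqref{eq:tail},
\[
\sup_{\lambda\in E}|F((1-b)\lambda)|^2\lesssim\frac1{nc_s(b)}\le N^{-\eps}.
\]
Apply Lemma \ref{lem:poincare} with $\delta=\max(b,N^{-2})$. We have
\[
\frac\delta{c_s(b)}\le\max\Big(\frac b{c_s(b)},\frac1N\Big)\lesssim N^{-\eta},\qquad\eta=\frac{\eps(1-s)}2 .
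\]
Thus $\int_{E_{1/N^2}}|F|^2\,dm\lesssim N^{-\eta}$ for all large $N$. Summing over dyadic $N$, we see that $m(E)=0$ and that $|F|^2\dist(\cdot,E)^{-\eta/4}$ is integrable. Since $\log|F|$ is integrable, $E$ is a Carleson set.

(i) $\Rightarrow$ (ii) Suppose that (ii) fails. Then there are integers $N_i$, $i\ge1$, with
\[
\log N_i\ge2^i,\qquad\log(1+2L(N_i))\le2^{-i}\log N_i .
\]
Choose consecutive open arcs $J_i$ with $m(J_i)=1/\log N_i\le2^{-i}$. The closure $E'$ of the set of their endpoints is a Carleson set. Let $E$ consist of $E'$ and the points that divide each $J_i$ into $N_i$ equal arcs. Then $E$ is compact. It is not a Carleson set, because $\sum_im(J_i)\log N_i=\infty$.

We show that $\{a_n\}$ is admissible on $E$. Let $\lambda_n\in E$, fix $i$, and let $\beta_1\ge\beta_2\ge\dots$ be the masses that $\mu$ gives to the points of $J_i$, followed by zeros. At most $n-1$ of these points occur among $\lambda_1,\dots,\lambda_{n-1}$, and the others have total mass at most $n\tau_n$. Hence $\sum_{l\ge n}\beta_l\le n\tau_n$, which implies $\beta_{2n}\le\beta_{2n-1}\le\tau_n$. Therefore
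\[
\sum_{\beta_l>0}c_s(\beta_l)\le2L(N_i),\qquad\text{and}\qquad\sum_im(J_i)\log(1+2L(N_i))\le\sum_i2^{-i}.
\]
Now rewrite $\mu$ by merging, in each $J_i$, the atoms that lie at the same point. Split each of the finitely many merged atoms of mass at least $1$ into finitely many atoms of mass less than $1$. Proposition \ref{prop:local}, applied to $E'$ and this representation of $\mu$, shows that $S_\mu$ is a factor. So (i) fails.
\end{proof}

Finally, we justify the claim that the hypothesis in Theorem \ref{thm:szego} is optimal. Let $E$ be a compact set that is not a Carleson set, and let $a_n=(n+1)^{-\beta}$, where $\beta>1$ and $s\beta<1$. Then condition (ii) of Theorem \ref{thm:carleson} holds, so there are $\lambda_n\in E$ for which $S_\mu$ is not a factor. The sets $A_n=\{\lambda_n\}$ have their boundaries in $E$, and the integral in Theorem \ref{thm:szego} is zero.

\end{document}
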